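\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Taliaferro's Pointwise Bounds\\
for Nonlinear Polyharmonic Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m\ge3$ be odd and let $n\ge 2m$.
\medskip

\noindent{\bf Question.} How fast can a nonnegative solution of
\[
0\le-\Delta^m u\le f(u)\quad\text{in}\quad B_2(0)\setminus\{0\}\subset\R^n
\]
grow as $x\to0$?
\medskip

\noindent Taliaferro found the optimal answer when $f$ has power or
exponential growth. We give a short, self-contained proof of his bounds and
of their optimality. All the bounds follow by algebra from one linear
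estimate, which involves $-\Delta^m u$ at a single, well chosen point. No
representation formula at the singularity and no $L^p$ iteration is needed.
\medskip

\noindent{\it Keywords}: Isolated singularity; Polyharmonic; Point selection
\end{abstract}

\section{Introduction and results}

Let $f\colon[0,\infty)\to[0,\infty)$ be continuous. This note concerns the
following problem.
\medskip

\noindent{\bf Question 1.} Is there a bound, as $x\to0$, whose order of
growth is shared by all $C^{2m}$ nonnegative solutions of
\begin{equation}\label{main}
0\le-\Delta^m u\le f(u)\quad\text{in}\quad B_2(0)\setminus\{0\}\subset\R^n,
\end{equation}
and if so, what is the best one?
\medskip

The case that $m$ is even or $2m>n$ is treated in \cite{GMT}, and the case
$m=1$ in \cite{T1,T2}. What remains is the case
\[
m\ge3\ \text{ is odd}\quad\text{and}\quad 2m\le n,
\]
which we assume throughout. It was settled by Taliaferro \cite{T3,T4}. The
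theorems in this section are his, and our contribution is a simpler proof.
Theorems \ref{A}--\ref{F} below are Theorems 1.4--1.11 of \cite{T3}. In them,
$\varphi\colon(0,1)\to(0,\infty)$ is continuous, conditions on $f(t)$ refer
to $t\to\infty$, and estimates for $u(x)$ refer to $x\to0$.

\begin{rem}
The harmonic function $|x|^{2-n}$ solves \eqref{main} for every $f$, so the
bound $O(|x|^{2-n})$ can never be improved.
\end{rem}

We begin with $2m<n$.

\begin{thm}\label{A}
Assume $2m<n$ and $f(t)=O(t^\lambda)$, and let $u\ge0$ be a $C^{2m}$ solution
of \eqref{main}.
\begin{itemize}
\item[\rm(i)] If $0\le\lambda\le\frac{n+2m-2}{n-2}$, then $u(x)=O(|x|^{2-n})$.
\item[\rm(ii)] If $\frac{n+2m-2}{n-2}<\lambda<\frac n{n-2m}$, then
$u(x)=o(|x|^{-a})$ with $a=\frac{4m(m-1)}{n-\lambda(n-2m)}$.
\end{itemize}
\end{thm}

The bound in (ii) is optimal, and for larger $\lambda$ there is no bound.

\begin{thm}\label{B}
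Assume $2m<n$, and consider
\begin{equation}\label{power}
0\le-\Delta^m u\le u^\lambda\quad\text{in}\quad\R^n\setminus\{0\}.
\end{equation}
\begin{itemize}
\item[\rm(i)] If $\lambda$ and $a$ are as in Theorem \ref{A}(ii) and
$\varphi(0^+)=0$, then some $C^\infty$ positive solution of \eqref{power} is
not $O(\varphi(|x|)|x|^{-a})$.
\item[\rm(ii)] If $\lambda\ge\frac n{n-2m}$, then for every $\varphi$ some
$C^\infty$ positive solution of \eqref{power} is not $O(\varphi(|x|))$.
\end{itemize}
\end{thm}

When $2m=n$, every power is admissible.

\begin{thm}\label{C}
Assume $2m=n$ and $f(t)=O(t^\lambda)$, and let $u\ge0$ be a $C^{2m}$ solution
of \eqref{main}. Then $u(x)=O(|x|^{2-n})$ if
$0\le\lambda\le\frac{2n-2}{n-2}$, and
$u(x)=o\big(|x|^{2-n}\log\frac5{|x|}\big)$ if $\lambda>\frac{2n-2}{n-2}$.
\end{thm}

\begin{thm}\label{D}
If $2m=n$, $\lambda>\frac{2n-2}{n-2}$, and $\varphi(0^+)=0$, then some
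$C^\infty$ positive solution of \eqref{power} is not
$O\big(\varphi(|x|)|x|^{2-n}\log\frac5{|x|}\big)$.
\end{thm}

In this dimension the threshold is exponential growth.

\begin{thm}\label{E}
Assume $2m=n$ and $\log(1+f(t))=O(t^\lambda)$ with $0<\lambda<1$. Then each
$C^{2m}$ solution $u\ge0$ of \eqref{main} is $o(|x|^{-\beta})$, where
$\beta=\frac{n-2}{1-\lambda}$.
\end{thm}

\begin{thm}\label{F}
Assume $2m=n$, and consider
\begin{equation}\label{expo}
0\le-\Delta^m u\le e^{u^\lambda}\quad\text{in}\quad\R^n\setminus\{0\}.
\end{equation}
\begin{itemize}
\item[\rm(i)] If $0<\lambda<1$, $\beta=\frac{n-2}{1-\lambda}$, and
$\varphi(0^+)=0$, then some $C^\infty$ positive solution of \eqref{expo} is
not $O(\varphi(|x|)|x|^{-\beta})$.
\item[\rm(ii)] If $\lambda\ge1$, then for every $\varphi$ some $C^\infty$
positive solution of \eqref{expo} is not $O(\varphi(|x|))$.
\end{itemize}
\end{thm}

Taliaferro also allows the right side of \eqref{main} to depend on $x$ and on
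the derivatives of $u$ of order less than $2m$, and he estimates these
derivatives. We prove the bounds in that generality in Theorems \ref{G} and
\ref{X}.

The singularity can also be placed at infinity.
\medskip

\noindent{\bf Question 2.} What is the best bound, as $|y|\to\infty$, for the
$C^{2m}$ nonnegative solutions of
\begin{equation}\label{ext}
0\le-\Delta^m v\le f(v)\quad\text{in}\quad\R^n\setminus B_{1/2}(0)\,?
\end{equation}

The last two theorems contain Theorems 1.14--1.17 of \cite{T3}. The
little-$o$ in part (i) of the first is from \cite{T4}.

\begin{thm}\label{H}
Let $v\ge0$ be a $C^{2m}$ solution of \eqref{ext}. The following hold as
$|y|\to\infty$.
\begin{itemize}
\item[\rm(i)] If $2m<n$ and $f(t)=O(t^\lambda)$ with
$0<\lambda<\frac n{n-2m}$, then $v(y)=o(|y|^{a'})$, where
$a'=\frac{2m(n-2)}{n-\lambda(n-2m)}$.
\item[\rm(ii)] If $2m=n$ and $f(t)=O(t^\lambda)$ with $\lambda>0$, then
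$v(y)=o(|y|^{n-2}\log5|y|)$.
\item[\rm(iii)] If $2m=n$ and $\log(1+f(t))=O(t^\lambda)$ with $0<\lambda<1$,
then $v(y)=o(|y|^\beta)$, where $\beta=\frac{n-2}{1-\lambda}$.
\end{itemize}
\end{thm}

\begin{thm}\label{I}
Let $m,n,\lambda,a'$ be as in Theorem \ref{H}(i), and let $\varphi$ be a
positive continuous function on $(1,\infty)$ tending to $0$ at infinity. Then
some $C^\infty$ positive solution of \eqref{power} is not
$O(\varphi(|y|)|y|^{a'})$ as $|y|\to\infty$.
\end{thm}

The proofs in \cite{T3,T4} start from the representation formula of
\cite{GMT}, whose kernel is a Taylor remainder of the fundamental solution.
In \cite{T3} this kernel is estimated and the solution is rescaled along a
blow-up sequence. A contradiction is then reached by an $L^p$ bootstrap or,
for exponential $f$, by Jensen's inequality and a rearrangement of mass. The
examples are built from the same kernel. See \cite{GT} for a general account
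of the subject. Iteration is also used for related second order inequalities
in \cite{GTV} and, recently, in \cite{DM}.

We replace these steps by Lemma \ref{key}. It attaches to each $x$ a nearby
point $x^*$, and bounds $u$ and its derivatives at \emph{both} points in terms
of the one number $-\Delta^m u(x^*)$. Evaluating the differential inequality
at $x^*$ gives a scalar inequality for this number, and solving it bounds
$u(x)$. For the examples we use blocks that vanish outside a ball, so that
their sum is locally finite.

The devices involved are classical. The point $x^*$ is chosen by the trick of
Heinz, familiar from $\eps$-regularity theory (see \cite{W}) and closely
related to the doubling lemma of \cite{PQS}. The splitting of a potential into
near and far parts is Hedberg's \cite{He}, and inequalities of his type were
applied to isolated singularities in \cite{GTV}. Lemma \ref{avg} is
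essentially \cite[Lemma 2.4]{GMT}; we replace the induction used there by the
Emden--Fowler substitution. The idea of concentrating $-\Delta^m u$ on a
sparse sequence of small balls is Taliaferro's. The only facts we use without
proof are the formula for the fundamental solution and, in Section \ref{s4},
the Kelvin transform.

\section{Preliminary results}

We write $B_r=B_r(0)$ and
\[
d=n-2m,\qquad N=n+2m-2.
\]
The letter $C$ denotes positive constants that do not depend on $x$. For
$s\ge1$ put
\[
E_0(s)=1+\log s,\qquad E_p(s)=s^p\quad(p=1,\dots,n-1).
\]
These functions are increasing and satisfy
\begin{equation}\label{sub}
1\le E_p(s)\le s^{n-1},\qquad E_p(st)\le E_p(s)E_p(t)\qquad(s,t\ge1).
\end{equation}

Because $m$ is odd, $-\Delta^m$ has the fundamental solution
$\Phi(y)=A|y|^{-d}$ if $d>0$, and $\Phi(y)=A\log\frac1{|y|}$ if $d=0$, with
$A>0$. Fix $\chi\in C_c^\infty(B_{1/4})$ with $\chi\ge0$ and $\chi=1$ on
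$B_{1/8}$, and let $K=\chi\Phi\ge0$. Then
\begin{equation}\label{par}
-\Delta^mK=\delta+\omega\quad\text{with}\quad\omega\in C_c^\infty(B_{1/4}),
\end{equation}
where $\delta$ is the Dirac mass at $0$. For $0\le k\le2m-1$ the
distributional derivatives $D^kK$ are integrable functions, and
\begin{equation}\label{ker}
|D^kK(y)|\le CE_{d+k}(1/|y|)\quad\text{for}\quad0<|y|<1/4.
\end{equation}

Let $r=|x|=e^{-t}$. For a function $w(t)$ and a constant $\gamma$ we have
$\Delta(r^{-\gamma}w)=r^{-\gamma-2}(\partial_t+\gamma)(\partial_t+\gamma+2-n)w$.
Using this with $\gamma=n-2,n,\dots,n+2m-4$ gives
\begin{equation}\label{EF}
\Delta^m(r^{2-n}w)=r^{-N}\,\partial_t\prod_{i=1}^{2m-1}(\partial_t+c_i)\,w,
\qquad\text{with all } c_i>0.
\end{equation}

In the first two lemmas, $u\in C^{2m}(B_2\setminus\{0\})$ is any function
with
\[
u\ge0\quad\text{and}\quad F:=-\Delta^mu\ge0.
\]
A bar denotes the mean over the sphere $|x|=r$.

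\begin{lem}\label{avg}
We have $\bar u(r)=O(r^{2-n})$ as $r\to0$, and
$\int_{B_1}|x|^{2m-2}F\,dx<\infty$.
\end{lem}

\begin{proof}
Let $w(t)=r^{n-2}\bar u(r)\ge0$ and $h=\prod_i(\partial_t+c_i)w$. By
\eqref{EF}, $h'(t)=-r^N\bar F(r)\le0$, so $h$ has a limit
$\ell\in[-\infty,\infty)$ as $t\to\infty$. For any $C^1$ function $y(t)$ and
any $c>0$, integrating $(e^{ct}y)'$ shows that
\[
\limsup_{t\to\infty}y\le\frac1c\limsup_{t\to\infty}(y'+cy).
\]
Applying this $2m-1$ times gives $0\le\limsup w\le\ell/\prod_ic_i$. Hence $w$
is bounded as $t\to\infty$, and $\ell\ge0$. Therefore
$\int_0^1r^{N-1}\bar F(r)\,dr=h(0)-\ell<\infty$, which is the second
assertion.
\end{proof}

All the upper bounds come from the next lemma.

\begin{lem}\label{key}
For each $x\ne0$ with $r=|x|$ sufficiently small, there is a point $x^*$ with
$|x^*-x|\le r/4$ such that the number $s\ge1$ defined by
\begin{equation}\label{s}
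s^n=1+r^NF(x^*)
\end{equation}
satisfies
\begin{equation}\label{est}
|D^ku(z)|\le Cr^{2-n-k}\big(1+\eps E_{d+k}(s)\big)
\quad\text{for}\quad z\in\{x,x^*\},\quad0\le k\le2m-1.
\end{equation}
Here $\eps=\eps(x)\to0$ as $x\to0$.
\end{lem}

\begin{proof}
For $|\xi|\le1/2$ let
\[
v(\xi)=r^{n-2}u(x+r\xi),\qquad G(\xi)=-\Delta^mv(\xi)=r^NF(x+r\xi).
\]
By Lemma \ref{avg}, as $x\to0$,
\[
\int_{B_{1/2}}v=r^{-2}\int_{B_{r/2}(x)}u\le C,\qquad
\int_{B_{1/2}}G=r^{2m-2}\int_{B_{r/2}(x)}F\to0.
\]
So we can choose $\eps=\eps(x)\in(0,1/8]$, tending to $0$, with
$\int_{B_{1/2}}G\le\eps^n$.

Let $\xi^*$ maximize $(1-4|\xi|)^n(1+G(\xi))$ over $|\xi|\le1/4$. Put
$x^*=x+r\xi^*$ and $\tau=1-4|\xi^*|$. The maximum equals $(\tau s)^n$, and
comparison with $\xi=0$ shows that $\tau s\ge1$. Thus $\rho:=\eps/s\le\tau/8$.
Let $\zeta$ be either $0$ or $\xi^*$. On $B_\rho(\zeta)$ we have
$1-4|\xi|\ge\tau/2$, and so by maximality
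\[
G\le2^ns^n\quad\text{in}\quad B_\rho(\zeta).
\]

By \eqref{par}, $v=K*G-\omega*v$ in a neighborhood of $\overline{B_{1/4}}$.
We differentiate $k$ times, use \eqref{ker}, and split the first convolution
at $|y|=\rho$. With $p=d+k\le n-1$ this gives
\begin{align*}
|D^kv(\zeta)|
&\le Cs^n\int_{B_\rho}E_p(1/|y|)\,dy+CE_p(1/\rho)\int_{B_{1/2}}G
+C\int_{B_{1/2}}v\\
&\le C(s^n\rho^n+\eps^n)E_p(1/\rho)+C\\
&\le C\eps^nE_p(s/\eps)+C.
\end{align*}
Finally, $\eps^nE_p(s/\eps)\le\eps E_p(s)$ by \eqref{sub}, and \eqref{est}
follows.
\end{proof}

All the examples come from the following lemma.

\begin{lem}\label{ex}
For each $\alpha\in\R$ there are constants $c_0,C_0>0$, depending only on
$m,n,\alpha$, with the following property. Let
$f\colon[0,\infty)\to[0,\infty)$ be nondecreasing. For $j\ge1$ let
$0<4r_{j+1}\le r_j$ and $s_j\ge16$, and put
\[
\kappa_j=2^{-j}c_0,\qquad M_j=\kappa_jr_j^{2-n}E_d(s_j).
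\]
Suppose that for all $j$
\begin{align}
C_0r_j^{\alpha-N}&\le f\big((2r_j)^{2-n}\big),\label{c1}\\
C_0r_j^{\alpha-N}s_j^n&\le f(M_j).\label{c2}
\end{align}
Then $0\le-\Delta^mu\le|x|^{-\alpha}f(u)$ has a $C^\infty$ positive solution
in $\R^n\setminus\{0\}$ with $u(r_je)\ge M_j$ for all $j$, where
$e=(1,0,\dots,0)$.
\end{lem}

\begin{proof}
Fix $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$. For $s\ge16$
let $\eta_s(y)=s^n\eta(sy)$ and $W_s=K*\eta_s$. Then
$0\le W_s\in C_c^\infty(B_{1/3})$ and
\[
-\Delta^mW_s=\eta_s+\omega*\eta_s,\qquad
W_s\ge\inf_{B_{2/s}}\Phi\ge c_0E_d(s)\quad\text{in}\quad B_{1/s}.
\]

The error $\omega*\eta_s$ is supported in $B_{1/3}$ and is bounded by
$\max|\omega|$. To absorb it, fix a smooth radial function $\psi\ge0$,
supported in the annulus $\Omega=\{\frac12<|x|<2\}$, with
$\psi\ge\max|\omega|$ on $B_{1/3}(e)$. Let $V$ be the radial solution of
$-\Delta^mV=\psi$ in $\R^n\setminus\{0\}$ that vanishes for $|x|\ge2$. It is
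obtained by solving a linear ordinary differential equation with zero data at
$r=2$. For $r<1/2$, \eqref{EF} shows that $r^{n-2}V$ is a constant plus
exponentially decaying functions of $t$. Hence $|V|\le C_1|x|^{2-n}$ in
$\R^n\setminus\{0\}$ for some constant $C_1$. The function
$U_s(x)=V(x)+W_s(x-e)$ vanishes for $|x|\ge2$, and $-\Delta^mU_s$ is supported
in $\Omega$ and satisfies
\[
0\le-\Delta^mU_s(x)\le C+\eta_s(x-e),
\]
with $C$ independent of $s$.

Now define
\[
u(x)=(1+C_1)|x|^{2-n}+\sum_{j=1}^\infty2^{-j}r_j^{2-n}U_{s_j}(x/r_j).
\]
The sum is locally finite in $\R^n\setminus\{0\}$, so $u$ is smooth there.
Since $r_j^{2-n}|V(x/r_j)|\le C_1|x|^{2-n}$, we have $u\ge|x|^{2-n}$
everywhere, and $u\ge M_j$ in the ball $D_j=B_{r_j/s_j}(r_je)$. The function
$F=-\Delta^mu$ is nonnegative and vanishes off the disjoint annuli
$r_j\Omega$. For a suitable $C_0$, \eqref{c1} and \eqref{c2} give
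\begin{alignat*}{2}
|x|^\alpha F&\le C_0r_j^{\alpha-N}\le f\big((2r_j)^{2-n}\big)\le f(u)
&\quad&\text{in}\quad r_j\Omega\setminus D_j,\\
|x|^\alpha F&\le C_0r_j^{\alpha-N}s_j^n\le f(M_j)\le f(u)
&&\text{in}\quad D_j.
\end{alignat*}
This proves the lemma.
\end{proof}

\section{Proofs when the singularity is at the origin}

We treat power nonlinearities first, for $2m<n$ and $2m=n$ together. For
$0\le k\le2m-1$ let $\alpha_k\in\R$ and $\lambda_k\ge0$ be constants with
$\lambda_k(d+k)<n$. Define
\[
b_k=\frac{\alpha_k+\lambda_k(n-2+k)-N}{n-\lambda_k(d+k)},\qquad
b=\max\{0,b_0,\dots,b_{2m-1}\},
\]
and, for $0<r<1$,
\[
S(r)=\begin{cases}
\max\big\{r^{-b},\ r^{-b_0}(\log\frac5r)^{\lambda_0/n}\big\}
&\text{if $d=0$ and $b>0$},\\
r^{-b}&\text{otherwise},
\end{cases}
\]
\[
H_k(r)=r^{2-n-k}E_{d+k}(S(r)).
\]
Thus $H_k(r)=r^{2-n-k}S(r)^{d+k}$, except when $d=k=0$ and $b>0$. In that case
$H_0(r)$ is comparable to $r^{2-n}\log\frac5r$.

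\begin{thm}\label{G}
Let $u\in C^{2m}(B_2\setminus\{0\})$ satisfy $u\ge0$ and $-\Delta^mu\ge0$.
Assume that near the origin
\begin{equation}\label{gen}
-\Delta^mu\le C\sum_{k=0}^{2m-1}|x|^{-\alpha_k}\big(|D^ku|+g_k\big)^{\lambda_k},
\quad\text{where}\quad0\le g_k(x)\le CH_k(|x|).
\end{equation}
Then for $0\le k\le2m-1$, as $x\to0$,
\[
|D^ku(x)|=\begin{cases}
O(|x|^{2-n-k})&\text{if } b=0,\\
o(H_k(|x|))&\text{if } b>0.
\end{cases}
\]
\end{thm}

\begin{proof}
The function $S$ was chosen so that
\begin{equation}\label{S}
r^{N-\alpha_k}H_k(r)^{\lambda_k}\le CS(r)^n\quad\text{for all } k.
\end{equation}
Indeed, if $d+k>0$, the left side is
$(r^{-b_k})^{n-\lambda_k(d+k)}S^{\lambda_k(d+k)}$, and $r^{-b_k}\le S$. If
$d=k=0$, it is $r^{-nb_0}(1+\log S)^{\lambda_0}$. This is at most $1$ when
$b=0$, and at most $Cr^{-nb_0}(\log\frac5r)^{\lambda_0}$ when $b>0$.

Take $x,r,x^*,s,\eps$ as in Lemma \ref{key}, and let
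$\sigma=\max\{1,s/S(r)\}$. By \eqref{est} and \eqref{sub},
\begin{equation}\label{two}
|D^ku(z)|\le Cr^{2-n-k}+C\eps H_k(r)E_{d+k}(\sigma)
\quad\text{for}\quad z\in\{x,x^*\}.
\end{equation}
Since $H_k(|x^*|)\le CH_k(r)$, it follows that
$|D^ku(x^*)|+g_k(x^*)\le CH_k(r)E_{d+k}(\sigma)$. Evaluating \eqref{gen} at
$x^*$ and using \eqref{s} and \eqref{S}, we obtain
\[
\sigma^n\le1+C\sum_{k=0}^{2m-1}E_{d+k}(\sigma)^{\lambda_k}.
\]
Because $\lambda_k(d+k)<n$, the right side is $o(\sigma^n)$ as
$\sigma\to\infty$. So $\sigma$ stays bounded as $x\to0$, and \eqref{two} with
$z=x$ gives
\[
|D^ku(x)|=O(r^{2-n-k})+o(H_k(r)).
\]
If $b=0$, then $H_k(r)=r^{2-n-k}$. If $b>0$, then $S(r)\to\infty$, and so
$r^{2-n-k}=o(H_k(r))$.
\end{proof}

\begin{rem}
With all $\alpha_k=0$, Theorem \ref{G} contains Theorems 3.1 and 3.2 of
\cite{T3}; the function $a(x)$ in the latter is $1/S(|x|)$. Negative
$\lambda_k$ are permitted there, but since $g_k\ge1$ there, they can be
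replaced by $0$. This changes neither $b$ nor, for small $r$, $S(r)$. When
$b>0$, \cite{T3} assumes $g_k=o(H_k)$, whereas $g_k=O(H_k)$ suffices here.
The weights $|x|^{-\alpha_k}$ appear in \cite{T4}, where $u\ge0$ is also
relaxed to $u\ge-C|x|^{2-n}$. To cover that case, apply the theorem to
$u+C|x|^{2-n}$.
\end{rem}

When \eqref{gen} is needed with only the term $k=0$, we take
$\alpha_k=\lambda_k=g_k=0$ for $k\ge1$. Then $b_k<0$ for $k\ge1$, so
$b=\max\{0,b_0\}$.

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
The identity
\begin{equation}\label{id}
n(n-2)-dN=4m(m-1)>0
\end{equation}
shows that $\lambda d<n$ in all the cases considered. Since
$f(t)\le C(t+1)^\lambda$, Theorem \ref{G} applies with $\alpha_0=0$,
$\lambda_0=\lambda$, and $g_0=1$. We have $b>0$ exactly when
$\lambda>N/(n-2)$, and then $n-2+db=a$ by \eqref{id}.
\end{proof}

The next theorem shows that these bounds are optimal, also in the presence of
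a weight.

\begin{thm}\label{O}
Let $\alpha\in\R$ and $\lambda>0$ satisfy $\lambda d<n$ and
$\mu:=\alpha+\lambda(n-2)-N>0$, and put $b=\mu/(n-\lambda d)$. If
$\varphi(0^+)=0$, then $0\le-\Delta^mu\le|x|^{-\alpha}u^\lambda$ has a
$C^\infty$ positive solution in $\R^n\setminus\{0\}$ which is not
$O\big(\varphi(|x|)|x|^{2-n}E_d(|x|^{-b})\big)$ as $x\to0$.
\end{thm}

\begin{proof}
We use Lemma \ref{ex} with $f(t)=t^\lambda$. Here and below we choose
$r_1,r_2,\dots$ in turn, each as small as needed once $j$ and the earlier radii
are fixed. Since $\mu>0$, \eqref{c1} holds for small $r_j$. Condition
\eqref{c2} reads
\begin{equation}\label{c3}
C_0s_j^n\le\kappa_j^\lambda r_j^{-\mu}E_d(s_j)^\lambda.
\end{equation}
As $E_d(s)\ge s^d$, it is satisfied by
$s_j=(\kappa_j^\lambda/C_0)^{1/(n-\lambda d)}r_j^{-b}$, and $s_j\ge16$ for
small $r_j$. By \eqref{sub}, $M_j\ge\gamma_jr_j^{2-n}E_d(r_j^{-b})$, where
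$\gamma_j>0$ does not depend on $r_j$. It remains to take $r_j$ so small that
$\gamma_j\ge j\varphi(r_j)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{D}]
Theorems \ref{B}(i) and \ref{D} are the case $\alpha=0$ of Theorem \ref{O}.
For Theorem \ref{B}(ii) let $\alpha=0$ and $\lambda d\ge n$. Then
$\mu=\lambda(n-2)-N>0$ by \eqref{id}. So for small $r_j$, \eqref{c1} holds and
\eqref{c3} holds for \emph{every} $s_j\ge16$. Take $s_j$ so large that
$M_j\ge j\varphi(r_j)$.
\end{proof}

We turn to exponential nonlinearities. The following theorem contains Theorem
\ref{E}, since $\log(1+f(t))\le C(t+1)^\lambda$ there. It also contains
\cite[Theorem 3.3]{T3}.

\begin{thm}\label{X}
Let $2m=n$, $0<\lambda<1$, and $\beta=\frac{n-2}{1-\lambda}$. Let
$u\in C^{2m}(B_2\setminus\{0\})$ satisfy $u\ge0$ and $F=-\Delta^mu\ge0$, and
assume that near the origin
\begin{equation}\label{logF}
\log(1+F)\le C\big(u+|x|^{-\beta}\big)^\lambda.
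\end{equation}
Then $u(x)=o(|x|^{-\beta})$ as $x\to0$.
\end{thm}

\begin{proof}
Take $x,r,x^*,s,\eps$ as in Lemma \ref{key}, and let
$\sigma=r^{\lambda\beta}E_0(s)$. Since $\beta=n-2+\lambda\beta$, \eqref{est}
becomes
\begin{equation}\label{three}
u(z)\le Cr^{2-n}+C\eps\sigma r^{-\beta}\quad\text{for}\quad z\in\{x,x^*\}.
\end{equation}
By \eqref{s}, $E_0(s)\le1+\log(1+F(x^*))$. Evaluating \eqref{logF} at $x^*$
therefore gives $\sigma\le1+C(\sigma+1)^\lambda$. So $\sigma$ stays bounded,
and \eqref{three} with $z=x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
We use Lemma \ref{ex} with $\alpha=0$ and $f(t)=e^{t^\lambda}$. Again
\eqref{c1} holds for small $r_j$. In terms of $L_j=1+\log s_j$, both
\eqref{c2} and $s_j\ge16$ hold if
\[
L_j\ge\max\{4,\ \log(C_0r_j^{-N})\}\quad\text{and}\quad
(n+1)L_j\le\big(\kappa_jr_j^{2-n}L_j\big)^\lambda.
\]

(i) Define $L_j$ by equality in the second condition. Then
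$L_j=\gamma_jr_j^{-\lambda\beta}$, where $\gamma_j>0$ does not depend on
$r_j$, so the first condition holds for small $r_j$. We have
$M_j=\kappa_j\gamma_jr_j^{-\beta}$, and we take $r_j$ so small that
$\kappa_j\gamma_j\ge j\varphi(r_j)$.

(ii) Take $r_j$ so small that $\kappa_jr_j^{2-n}\ge n+1$. Since $\lambda\ge1$,
both conditions hold for all large $L_j$, and we choose $L_j$ so that
$M_j\ge j\varphi(r_j)$.
\end{proof}

\section{Proofs when the singularity is at infinity}\label{s4}

We use the Kelvin transform (see \cite[p.~221]{WX}): if $x=y/|y|^2$ and
$v(y)=|x|^du(x)$, then $\Delta^mv(y)=|x|^{n+2m}\Delta^mu(x)$. For $\lambda>0$
with $\lambda d<n$ put $\alpha=n+2m-\lambda d$. Then
\begin{equation}\label{kel}
0\le-\Delta^mv\le v^\lambda\quad\text{if and only if}\quad
0\le-\Delta^mu\le|x|^{-\alpha}u^\lambda.
\end{equation}
For this $\alpha$,
\begin{equation}\label{binf}
b:=\frac{\alpha+\lambda(n-2)-N}{n-\lambda d}
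=\frac{2+\lambda(2m-2)}{n-\lambda d}>0
\quad\text{and}\quad n-2+db=a'+d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{H}]
In each part we use only a weaker upper bound on $-\Delta^mv$ for large $|y|$,
so the proof also gives \cite[Theorems 4.1--4.3]{T3}.

(i) Assume $-\Delta^mv\le C(v+|y|^{a'})^\lambda$. Then
$-\Delta^mu\le C|x|^{-\alpha}(u+|x|^{-a'-d})^\lambda$. Apply Theorem \ref{G}
with $\alpha_0=\alpha$ and $\lambda_0=\lambda$. By \eqref{binf},
$H_0(r)=r^{-a'-d}$, so $u(x)=o(|x|^{-a'-d})$. That is, $v(y)=o(|y|^{a'})$.

(ii) Assume $-\Delta^mv\le C|y|^q(v+1)^\lambda$ for some $q\ge0$. Now
$v(y)=u(x)$, and Theorem \ref{G} applies with $\alpha_0=2n+q$ and
$\lambda_0=\lambda$. Since $b_0>0$, it gives
$u(x)=o\big(|x|^{2-n}\log\frac5{|x|}\big)$.

(iii) Assume $\log(1-\Delta^mv)\le C(v+|y|^\beta)^\lambda$. For small $x$,
\[
\log(1-\Delta^mu)\le2n\log\tfrac1{|x|}+\log(1-\Delta^mv)
\le C\big(u+|x|^{-\beta}\big)^\lambda,
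\]
and Theorem \ref{X} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
Apply Theorem \ref{O} with the above $\alpha$ and the function
$r\mapsto\varphi(1/r)$. By \eqref{kel} and \eqref{binf}, the Kelvin transform
of the resulting solution has the required properties.
\end{proof}

\end{document}
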